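# Projective Markov logic networks are block models, with implications for rescaling weights and for probabilistic logic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statistical relational model is projective if the probability of a ground quantifier-free query does not depend on the size of the domain. The projective probabilistic logic programs have been classified, but for Markov logic networks a classification has been available only for formulas with two variables.

We give the classification for any number of variables and any arities. A quantifier-free Markov logic network is projective if and only if it induces a higher-arity block model. Consequently, every projective quantifier-free network with finite weights is equivalent to a reduct of an acyclic determinate probabilistic logic program, and projectivity is decidable. The classification persists if formulas and weights may change with the domain size, as long as the number of variables is bounded, and even if probabilities need only be matched up to subexponential factors. Hence no rescaling of weights produces a new projective family.

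We determine which hard constraints the classification allows, and we extend it to first-order and fixed point formulas that are projective for a set of weights of positive measure. In contrast, with quantifiers and auxiliary predicates, Markov logic networks express every exchangeable family given by positive integer weights computable in polynomial time.

## 1 Introduction: Projectivity and undirected relational models

Markov logic networks (MLNs; Richardson and Domingos 2006) specify a distribution on relational structures of every size by a finite list of weighted formulas. The distributions for different sizes need not fit together, so a network fitted to a sample may say something quite different about the population. Jaeger and Schulte (2018) proposed *projectivity* as the property that excludes this. They found restrictive projective fragments of several formalisms, which raises the question of how much lies outside those fragments.

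Weitkämper (2021) answered this for probabilistic logic programs: every projective program is equivalent to a determinate one. He left undirected models open, and suggested that MLNs might express still fewer projective families. Malhotra and Serafini (2022) characterised the projective MLNs with two variables and related them to relational block models. Weitkämper (2022) deduced that these are reducts of determinate programs, and again posed the general case. Recent work on the asymptotics of MLNs (Koponen 2025; Tousinejad and Koponen 2026) concerns limit behaviour rather than projectivity.

The same question arises in statistics. Shalizi and Rinaldo (2013) characterised the exponential families that are projective for *all* parameter values, and concluded that the usual exponential random graph models are not. Lauritzen et al. (2018) determined which conditional independence structures of exchangeable graphs are consistent under subsampling. Neither result decides whether a particular choice of weights is projective. This matters, because even the simplest block models arise from weights that are tuned against each other.

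We show that block models are all that such tuning can achieve. In a block model, the atoms on each set of elements are drawn given the atoms on its proper subsets, independently of all other choices. Every projective quantifier-free MLN is of this kind. We prove this in a form that allows a different network for each domain size, so it also covers the rescaling schemes of Jain et al. (2010) and Mittal et al. (2019).

The argument for logic programs rests on their asymptotic equivalence to determinate programs. Here we instead compare the log-linear form of an MLN with the representation of a projective family by an exchangeable array. The comparison forces the likelihood to agree asymptotically with the pseudo-likelihood, even on very atypical structures. Analytic continuation then shows that only block models have this property.

### 1.1 Outline of the paper

Section 2 introduces MLNs and block models. Section 3 contains the asymptotic analysis, and Section 4 derives the classification. Section 5 treats rescaled weights, the sharpness of the hypotheses, auxiliary predicates and decidability. Section 6 lists what remains open. Results from the literature are labelled as Facts. Our own statements are proved in Appendix A.

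### 1.2 Notation

Throughout, $\mathcal S$ is a finite relational vocabulary without constants, and $d$ is its maximal arity. Nullary symbols and equality are allowed. We write $[n]=\{1,\dots,n\}$, and $\omega|A$ for the substructure of $\omega$ on $A$. For $A=\emptyset$, this records only the nullary atoms. The number of tuples satisfying $\varphi$ in $\omega$ is $|\varphi(\omega)|$. A function on structures is *invariant* if isomorphic structures receive the same value.

### 1.3 Projectivity

**Definition 1.** A *family of distributions* $(Q^{(n)})_{n\ge1}$ consists of a distribution $Q^{(n)}$ on the $\mathcal S$-structures with domain $[n]$, for each $n$. It is *projective* if each $Q^{(n)}$ is invariant and, for $m<n$, the image of $Q^{(n)}$ under $\omega\mapsto\omega|[m]$ is $Q^{(m)}$. Its *support* is then the class of structures of positive probability, closed under isomorphism and substructure.

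For a class $\mathcal K$, we write $\mathcal K_n$ for the set of its members with domain $[n]$.

## 2 Markov logic networks and block models

We keep the weighted formulas separate from the hard constraints, which we represent by their class of models.

**Definition 2.** An *MLN* $M$ is a finite list of first-order formulas $\varphi_i$ with real weights $w_i$. Over a class $\mathcal K$, it induces the distributions
$$M^{(n)}(\omega)=\frac1{Z_n}\exp\Big(\sum_i w_i\,|\varphi_i(\omega)|\Big),\qquad \omega\in\mathcal K_n,$$
where $Z_n$ normalises. It has *width at most $k$* if each $\varphi_i$ is quantifier-free with at most $k$ variables. An MLN *without hard constraints* is an MLN over the class of all finite structures.

The *cell* $\omega_A$ of a structure $\omega$ at a set $A$ records the truth values of the atoms whose set of arguments is exactly $A$. The *boundary* of $A$ is $\partial_A\omega=(\omega_B)_{B\subsetneq A}$. Thus a structure with domain $A$ is a pair $(b,c)$ of a boundary and a cell.

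**Definition 3.** Let $\mathcal K$ be a class of finite structures closed under isomorphism and substructure. A boundary $b$ on $A$ is *admissible* if the structures it induces on the proper subsets of $A$ belong to $\mathcal K$. Put
$$\operatorname{Fill}(b)=\{c:(b,c)\in\mathcal K\}.$$
We call $\mathcal K$ *local* if $\operatorname{Fill}(b)\neq\emptyset$ for every admissible $b$.

In model theory, this is disjoint $n$-amalgamation for all $n$ (see Crane and Towsner 2018).

*Example 1.* The class of all structures is local. So are the classes of simple graphs, tournaments and uniform hypergraphs. So are classes in which unary predicates partition the domain into sorts and relations hold only between prescribed sorts. The class of linear orders is not local, since a cyclic triangle has no filling.

**Definition 4.** A *block model* over a local class $\mathcal K$ assigns to each admissible boundary $b$ a strictly positive distribution $\kappa(\cdot\mid b)$ on $\operatorname{Fill}(b)$, such that $(b,c)\mapsto\kappa(c\mid b)$ is invariant. We identify it with the family
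$$Q^{(n)}(\omega)=\prod_{A\subseteq[n]}\kappa(\omega_A\mid\partial_A\omega),\qquad\omega\in\mathcal K_n .$$

To sample from a block model, one draws the cells in order of increasing size. Allowing zeros in $\kappa$ would only give a block model over a smaller local class.

The notion is not new. For binary vocabularies it gives the relational block models of Malhotra and Serafini (2022). Without nullary symbols, it gives the families satisfying Ronel and Vencovská's strong independence principle (see Weitkämper 2022, Section 3.1).

*Example 2.* Colour the elements independently. Join each pair with a probability depending on its colours. Then put each triple into a symmetric ternary relation with a probability depending on the coloured graph it spans. This is a block model. Colours and edges are part of the structure and are not latent.

**Proposition 5.** *Every block model over $\mathcal K$ is projective, has support $\mathcal K$, and is induced by an MLN of width at most $d$ over $\mathcal K$.*

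## 3 Asymptotic analysis of projective log-linear families

We first remove the syntax from the problem.

**Definition 6.** A *$k$-potential* is an invariant function $h:\mathcal K_k\to\mathbb R$. We put $\|h\|=\max|h|$. For $\omega\in\mathcal K_n$ with $n\ge k$, we write $h[\omega]$ for the average of $h(\omega|B)$ over the $k$-subsets $B$ of $[n]$.

Let $\varphi$ be quantifier-free with at most $k$ variables. Grouping tuples by their set of entries gives
$$|\varphi(\omega)|=\sum_{A\subseteq[n],\ |A|\le k}f(\omega|A)\tag{1}$$
for an invariant $f$. For fixed $n\ge k$, every sum of this form equals $h[\omega]$ for some $k$-potential $h$, since each $A$ lies in $\binom{n-|A|}{k-|A|}$ sets of size $k$. In particular, $\log M^{(n)}$ has the form $h[\cdot]$ whenever $M$ has width at most $k$.

A structure has *depth at most $r$* if all its atoms with more than $r$ distinct arguments are false. A class has depth at most $r$ if all its members do. We then call the cells at $r$-sets *top cells* and those at smaller sets *lower cells*. The classification will follow by induction on the depth, and this section provides the induction step.

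**Standing assumptions for this section.** We have $1\le r\le k$ and write $N=\binom nr$. The family $(Q^{(n)})$ is projective, and its support $\mathcal K$ is local and of depth at most $r$. There are an infinite set $I\subseteq\mathbb N$ and $k$-potentials $h_n$ with
$$\max_{\omega\in\mathcal K_n}\big|\log Q^{(n)}(\omega)-N h_n[\omega]\big|=o(N)\qquad(n\in I).\tag{2}$$
No bound on the $h_n$ is assumed.

### 3.1 Latent variables

We use the Aldous–Hoover representation (Kallenberg 2005, Theorem 7.22), which Jaeger and Schulte (2020) applied to projective families.

**Fact 7.** *For every projective family there are Borel functions $f_0,\dots,f_d$ with the following property. Let $\xi_B$, $B\subseteq[n]$, be independent and uniform on $[0,1]$. Then the structure $X$ with cells $X_A=f_{|A|}((\xi_B)_{B\subseteq A})$, $|A|\le d$, has law $Q^{(n)}$. Here $A$ is identified with $[|A|]$ by the increasing bijection.*

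Write $\xi=(\xi_B)_{|B|<r}$. This array determines the lower cells. Given $\xi$, the top cells are independent, with laws $\theta_A$ that depend on $\xi$. So $Q^{(n)}(\omega)=\int L(\omega\mid\xi)\,d\xi$, where
$$L(\omega\mid\xi)=\mathbf 1\{\xi\text{ yields the lower cells of }\omega\}\prod_{|A|=r}\theta_A(\omega_A).$$

Our first two results say that the potentials stay bounded, and that almost no value of $\xi$ explains a structure much better than the family itself does.

**Proposition 8.** *After passing to an infinite subset of $I$, condition (2) holds with a single $k$-potential $g$ in place of all the $h_n$.*

We fix this subset and this $g$.

**Proposition 9.** *There are numbers $\beta_m\to0$ such that, for all large $m$, all $F\in\mathcal K_m$ and almost all $\xi$,*
$$\log L(F\mid\xi)\le\binom mr\big(g[F]+\beta_m\big).$$

### 3.2 Likelihood and pseudo-likelihood

For an $r$-set $A$ and $c\in\operatorname{Fill}(\partial_A\omega)$, let $\omega^{A,c}$ be $\omega$ with the cell at $A$ replaced by $c$. It belongs to $\mathcal K$ (Lemma A.1). Define
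$$D_A(c)=\binom kr\operatorname*{avg}_{B\supseteq A,\ |B|=k}g(\omega^{A,c}|B),\qquad \pi_A(c)=\frac{e^{D_A(c)}}{\sum_{c'}e^{D_A(c')}} .$$
Under the distribution proportional to $e^{Ng[\omega]}$, the law of the cell at $A$ given all other cells is $\pi_A$. Thus $\prod_A\pi_A(\omega_A)$ is a pseudo-likelihood in the sense of Besag (1975). We evaluate it on noisy blow-ups of an arbitrary structure.

**Definition 10.** Let $F\in\mathcal K_k$, let $p=(p_0,\dots,p_k)$ be a probability vector, and let $\eta\in[0,1]$. Give the elements of $[n]$ independent labels $\ell(i)$ with law $p$. Call $A$ *marked* if $\ell$ is injective on $A$ and $0\notin\ell(A)$. The *test structure* $T^{(n)}\in\mathcal K_n$ is obtained by choosing the cells at sets of size at most $r$ in order of increasing size, with independent randomness, as follows.

1. If $A$ is marked and $|A|<r$, copy $F_{\ell(A)}$ along $\ell$.
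2. If $A$ is marked and $|A|=r$, make that copy with probability $1-\eta$, and otherwise choose a uniformly random filling.
3. If $A$ is not marked, choose a uniformly random filling.

Subsets of marked sets are marked, so the copied cells are fillings.

**Proposition 11.** *Suppose that $\eta$ and all $p_i$ are positive. Let $T=T^{(n)}$, let $A$ be a uniformly random $r$-subset of $[n]$, and compute $\pi_A$ in $T$. Then*
$$\lim_{n\in I}\mathbb E\log\pi_A(T_A)=\mathbb E\,g(T^{(k)}).$$

The right-hand side is a polynomial in $p$, whereas the left-hand side involves logarithms of sums of exponentials. Such an identity can hold only in a degenerate way.

**Lemma 12.** *Let $v_j$ and $D_{j,c}$ be finitely many real polynomials in one variable. Suppose that on a non-empty open interval every $v_j$ is positive and*
$$\sum_j v_j\log\sum_c e^{D_{j,c}}$$
*agrees with a polynomial. Then every difference $D_{j,c}-D_{j,c'}$ is constant.*

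Together, these results turn the approximate hypothesis (2) into an exact factorisation. Let $\omega^-$ be obtained from $\omega$ by making all atoms in top cells false. Let $Q_-^{(n)}$ be the image of $Q^{(n)}$ under this map.

**Theorem 13.** *Under the standing assumptions, there are invariant, strictly positive distributions $\kappa(\cdot\mid b)$ on the fillings of the admissible boundaries of $r$-sets such that, for all $n$ and all $\omega\in\mathcal K_n$,*
$$Q^{(n)}(\omega)=Q_-^{(n)}(\omega^-)\prod_{|A|=r}\kappa(\omega_A\mid\partial_A\omega).$$

## 4 Projective Markov logic networks

We can now state the main result.

**Theorem 14.** *Let $(Q^{(n)})$ be a projective family whose support $\mathcal K$ is local. The following are equivalent.*

1. *$(Q^{(n)})$ is a block model.*
2. *It is induced by an MLN of width at most $d$ over $\mathcal K$.*
3. *It is induced by a quantifier-free MLN over $\mathcal K$.*
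4. *There are a number $k$, an infinite set $I$, and MLNs $M_n$ of width at most $k$ over $\mathcal K$, such that*
$$\max_{\omega\in\mathcal K_n}\big|\log Q^{(n)}(\omega)-\log M_n^{(n)}(\omega)\big|=o(n)\qquad(n\in I).$$

*In particular, a quantifier-free MLN without hard constraints is projective if and only if it induces a block model.*

Block models have local support. So a projective quantifier-free MLN with arbitrary hard constraints is a block model exactly when those constraints define a local class. The equivalence of conditions 2 and 3 shows that variables beyond the maximal arity add no projective families.

We obtain the comparison with logic programming anticipated by Weitkämper (2021). A program is *determinate* if no clause has a variable that appears only in its body. We allow real probabilities on the probabilistic facts.

**Corollary 15.** *The family induced by a projective quantifier-free MLN without hard constraints is the reduct of the family induced by an acyclic determinate probabilistic logic program.*

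The passage from block models to programs is due to Weitkämper (2022). The appendix includes a short proof of the case we need.

For quantified formulas, we can combine Theorem 14 with asymptotic quantifier elimination (Fagin 1976; Blass et al. 1985).

**Fact 16.** *For every first-order or least fixed point formula $\varphi(\vec x)$, there is a quantifier-free $\varphi'(\vec x)$ that agrees with it on all finite models of a certain finite set of extension axioms. A uniformly random structure on $[n]$ violates these axioms with probability exponentially small in $n$.*

**Theorem 17.** *Fix first-order or least fixed point formulas $\varphi_1,\dots,\varphi_s$. Suppose that the MLN with these formulas and no hard constraints is projective for a set of weight vectors of positive Lebesgue measure. Then it induces a block model for every weight vector.*

## 5 Implications and discussion

### 5.1 Rescaling weights

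Adaptive MLNs (Jain et al. 2010) and domain-size aware MLNs (Mittal et al. 2019) let the weights depend on $n$. The contrapositive of the implication from 4 to 1 in Theorem 14 limits every such scheme.

**Corollary 18.** *Let $(Q^{(n)})$ be projective with local support $\mathcal K$, and suppose that it is not a block model. For every $k$ there is a $c>0$ such that, for all large $n$, every MLN of width at most $k$ over $\mathcal K$ misstates the probability of some $\omega\in\mathcal K_n$ by a factor of at least $e^{cn}$.*

An exponential random graph model whose statistics count subgraphs with at most $k$ vertices is an MLN of width at most $k$ over the class of graphs. A block model over that class has just one parameter, the edge probability. The same holds for uniform hypergraphs, so Theorem 14 gives the following.

**Corollary 19.** *Consider a projective family of random graphs or $r$-uniform hypergraphs. Suppose that infinitely many of its members are exponential random graph models whose statistics count subgraphs of bounded size. The parameters may depend arbitrarily on $n$. Then the edges are independent and have a constant probability.*

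Shalizi and Rinaldo (2013) assume projectivity throughout an open set of parameters. Here a single sequence of parameters suffices.

### 5.2 Expressing projective families of distributions

For one unary predicate $R$, Carnap's (1950) projective family is
$$\mathfrak m^*(\omega)=\frac{a!\,(n-a)!}{(n+1)!},$$
where $a$ elements satisfy $R$. It is not a block model, because block models for this vocabulary make the atoms independent.

*Example 3.* None of the restrictions in the implication from 4 to 1 can be dropped.

* *Locality.* Uniformly random linear orders form a projective family. It is induced by the empty MLN over the class of linear orders, and it is not a block model.
* *The error term.* The values of $\mathfrak m^*$ lie between $2^{-n}/(n+1)$ and $1$. So the empty MLN satisfies condition 4 for $\mathfrak m^*$ with $O(n)$ in place of $o(n)$.
* *Bounded width.* Every positive invariant distribution on $\mathcal K_n$ is induced by an MLN of width at most $n$.
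* *Absence of quantifiers.* The sentence $\forall x\,R(x)$ with weight $\log(1+2^n)$ induces the equal mixture of the uniform family and the family in which $R$ always holds. This mixture is projective but is not a block model.

In Theorem 14, the network is projective on its whole vocabulary. One may instead ask only that a reduct be projective. With quantifiers, the answer is then entirely different. We use the logical description of counting problems by Saluja et al. (1995).

**Fact 20.** *For every $\#\mathrm P$ function $f$ on finite ordered structures, there is a first-order sentence with additional relation symbols such that each ordered structure $\omega$ has exactly $f(\omega)$ expansions satisfying it.*

In this formulation, free individual variables are coded by singleton relations. The finitely many one-element structures can be handled with additional nullary symbols.

**Theorem 21.** *Let $f$ be an invariant, polynomial-time computable function from finite $\mathcal S$-structures to the positive integers. Then the family with $Q^{(n)}(\omega)\propto f(\omega)$ is the reduct of the family induced by a first-order MLN without hard constraints, all of whose weights are $\log2$.*

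Taking $f=a!\,(n-a)!$ yields $\mathfrak m^*$, which no probabilistic logic program expresses even as a reduct (Weitkämper 2021). So the expected comparison between the two formalisms holds for projective quantifier-free networks, but fails for projective reducts of first-order networks.

### 5.3 Deciding projectivity

Projectivity consists of infinitely many identities. The classification reduces them to an explicit finite set.

**Proposition 22.** *Let $M$ have width at most $k$ over a local class, where $k\ge\max(d,1)$. Let $B$ be the block model with*
$$\kappa(c\mid b)=M^{(k)}\big(\omega_{[j]}=c\mid\partial_{[j]}\omega=b\big)\qquad(0\le j\le d).$$
*Then $M$ is projective if and only if $M^{(n)}=B^{(n)}$ for $1\le n\le k+1$. In particular, projectivity is decidable when the numbers $e^{w_i}$ are algebraic and the class is given by $\mathcal K_0,\dots,\mathcal K_d$.*

*For first-order MLNs without hard constraints, projectivity is undecidable.*

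## 6 Conclusion and further work

The projective quantifier-free MLNs over local classes are exactly the block models. Neither additional variables nor size-dependent weights enlarge this class. A log-linear formalism for other projective families must therefore use latent predicates, non-local hard constraints, or statistics that are not counts of substructures of bounded size.

### 6.1 Further work

We leave three questions open.

First, Theorem 17 does not cover first-order networks that are projective only on a null set of weights. We do not know whether a fixed first-order MLN without hard constraints can be projective without being a block model.

Second, the construction behind Theorem 21 uses quantifiers. It remains to determine the projective reducts of quantifier-free MLNs that are not themselves projective.

Third, non-local hard constraints give further projective families, such as random linear orders. Classifying these includes classifying the hereditary classes on which the uniform distributions are projective.

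## Appendix A: Proofs

### A.1 Local classes and block models

**Proof of Proposition 5.** When cells are drawn in order of increasing size, every boundary encountered is admissible. So the product formula defines a distribution that is positive exactly on $\mathcal K_n$. It is invariant, and the cells inside $[m]$ are drawn without reference to any others. This gives projectivity.

For each $j\le d$ and each $(b,c)\in\mathcal K_j$, take the quantifier-free formula stating that $i\mapsto x_i$ embeds $(b,c)$. Give it weight $\log\kappa(c\mid b)/j!$. Every $j$-set has $j!$ enumerations, so this MLN induces the block model, with $Z_n=1$. ∎

**Lemma A.1.** *Let $\mathcal K$ be local and of depth at most $r$, where $r\ge1$.*

*(a) A structure of depth at most $r$ belongs to $\mathcal K$ if its substructures of size at most $r$ do. Hence the top cells of a member of $\mathcal K$ can be replaced by arbitrary fillings, independently of each other.*

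*(b) The class $\mathcal K^-=\{\omega^-:\omega\in\mathcal K\}$ is local, has depth at most $r-1$, and agrees with $\mathcal K$ on sizes below $r$.*

*Proof.* For (a), use induction on the size. If the domain has more than $r$ elements, its boundary is admissible by induction, and so has a filling. By the bound on depth, all atoms of that filling are false, so it is the given cell.

By (a) and locality, $\mathcal K^-$ consists of the structures of depth at most $r-1$ whose substructures of size below $r$ lie in $\mathcal K$. This description gives (b). ∎

### A.2 Latent variables

In Sections A.2–A.4, the standing assumptions of Section 3 apply. We write $K$ for the number of possible cells at an $r$-set.

**Lemma A.2.** *There is a $\gamma>0$ such that $\max_{\omega\in\mathcal K_m}|h[\omega]|\ge\gamma\|h\|$ for all $m\ge k$ and all $k$-potentials $h$.*

*Proof.* Take test structures with $\eta=0$. Each $k$-element substructure of $T^{(m)}$ is distributed as $T^{(k)}$, so
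$$\mathbb E\,h[T^{(m)}]=\mathbb E\,h(T^{(k)})=:q_{h,F}(p).$$
Conditioning on the labels exhibits $q_{h,F}$ as a homogeneous polynomial of degree $k$. Its coefficient of $p_1\cdots p_k$ is $k!\,h(F)$.

A homogeneous polynomial that vanishes on the simplex is zero. So $h\mapsto\max_{F,p}|q_{h,F}(p)|$ is a norm on the finite-dimensional space of $k$-potentials. It is therefore at least $\gamma\|h\|$ for some $\gamma>0$. It is also at most $\max_{\omega\in\mathcal K_m}|h[\omega]|$. ∎

Fix $m\ge k$ and put $\alpha_m=(k^2+2)/m$. Divide $[n]$ into $m$ consecutive intervals whose sizes differ by at most one. A *transversal* contains exactly one element of each interval. The *index set* of a subset of a transversal is the subset of $[m]$ listing the intervals it meets.

A transversal $W$ *carries* $F\in\mathcal K_m$ in $\omega$ if the increasing bijection $[m]\to W$ is an isomorphism from $F$ to $\omega|W$. Call $\omega\in\mathcal K_n$ a *near-copy* of $F$ if a fraction of at least $1-1/m$ of the transversals carry $F$.

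**Lemma A.3.** *For fixed $m$ and all large $n$, the following hold.*

*(a) If $\omega$ is a near-copy of $F$, then $|h[\omega]-h[F]|\le\alpha_m\|h\|$ for every $k$-potential $h$. Moreover, at most $\alpha_mN/2$ of the $r$-sets lie in no transversal carrying $F$.*

*(b) Let $0\le s\le m$, and let $E$ be a set of arrays $(\xi_B)_{B\subseteq[m],\,|B|\le s}$ of positive measure. Call a transversal good if its array lies in $E$. There is a $C$, independent of $n$, such that with probability at least $e^{-Cn^s}$ a fraction of at least $1-1/m$ of the transversals are good.*

*Proof.* (a) For $j\le k$, compare a uniform $j$-subset of $[n]$ with a uniform $j$-subset of a uniform transversal. As $n\to\infty$, their total variation distance tends to
$$1-\prod_{i<j}(1-i/m)<\frac{k^2}{2m}.$$
The transversals that do not carry $F$ contribute a further probability of at most $1/m$. Taking $j=k$ and $j=r$ gives the two claims.

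(b) By the Lebesgue density theorem, there is a box $\prod_BJ_B$ of positive measure in which $E$ has relative measure at least $1-1/(2m)$. Require $\xi_{B'}\in J_B$ whenever $B'$ is a subset of a transversal with index set $B$ and $|B|\le s$. These are at most $(n+1)^s$ independent conditions, each of probability at least $\min_B|J_B|$.

Given these conditions, the array of each transversal is uniform on the box. By Markov's inequality, with conditional probability at least $1/2$, a fraction of at most $1/m$ of the transversals fail to be good. ∎

**Proof of Proposition 8.** Choose $m\ge k$ with $\alpha_m\le\gamma/2$. Every $F\in\mathcal K_m$ has positive probability. Apply Lemma A.3(b) with $s=r$ to the set of arrays that yield $F$. It shows that the near-copies of $F$ have total $Q^{(n)}$-probability at least $e^{-O(N)}$.

Since $|\mathcal K_n|\le e^{O(N)}$, some near-copy $\omega$ satisfies $|\log Q^{(n)}(\omega)|=O(N)$. By (2) and Lemma A.3(a), there is thus a constant $C$ such that
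$$|h_n[F]|\le C+\tfrac\gamma2\|h_n\|$$
for all $F\in\mathcal K_m$ and all large $n\in I$. Lemma A.2 gives $\|h_n\|\le2C/\gamma$. Pass to a subsequence on which $h_n$ converges, and let $g$ be the limit. ∎

**Proof of Proposition 9.** Let $m\ge k$ satisfy $\alpha_m\le1$, and let $F\in\mathcal K_m$. Take rationals $a_A\in(0,1]$ indexed by the $r$-subsets of $[m]$. Let $E$ be the set of $\xi$ that yield the lower cells of $F$ and satisfy $\theta_A(F_A)\ge a_A$ for all $A$. Put
$$a=\binom mr^{-1}\sum_A\log a_A\le0,\qquad \beta_m=\alpha_m\|g\|+H(\alpha_m/2)+\frac{\alpha_m}2\log K,$$
where $H$ is the binary entropy function. We claim that $a\le g[F]+\beta_m$ whenever $E$ has positive measure.

Apply Lemma A.3(b) with $s=r-1$. With probability at least $e^{-o(N)}$, the array on $[n]$ makes a fraction of at least $1-1/m$ of the transversals good. Given such an array, require that every $r$-set contained in a good transversal receive the cell $F_A$, where $A$ is its index set. This makes $X$ a near-copy of $F$.

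At most $\lceil n/m\rceil^r$ sets have a given index set. So the requirement has conditional probability at least $\prod_Aa_A^{\lceil n/m\rceil^r}$. Since $\lceil n/m\rceil^r\binom mr\le(1+o(1))N$ and $a\le0$, we obtain
$$Q^{(n)}(\text{near-copies of }F)\ge\exp\big(N(a-o(1))\big).$$

For an upper bound, note that a near-copy is determined by its lower cells, by the set of $r$-sets lying in no transversal that carries $F$, and by the cells at those sets. By Lemma A.3(a), the number of near-copies is therefore at most
$$\exp\Big(N\big(H(\alpha_m/2)+\tfrac{\alpha_m}2\log K+o(1)\big)\Big).$$
For $n\in I$, each has probability at most $\exp(N(g[F]+\alpha_m\|g\|+o(1)))$. Letting $n\to\infty$ in $I$ proves the claim.

There are countably many sets $E$. So almost every $\xi$ lies only in those of positive measure. For such a $\xi$ with $L(F\mid\xi)>0$, let each $a_A$ increase to $\theta_A(F_A)$. ∎

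Write $G(\omega)=Ng[\omega]$. By Propositions 8 and 9, after discarding finitely many elements of $I$, there are $\delta_n\in(0,1]$ with $\delta_n\to0$ such that
$$|\log Q^{(n)}(\omega)-G(\omega)|\le N\delta_n,\qquad\log L(\omega\mid\xi)\le G(\omega)+N\delta_n\tag{3}$$
for all $n\in I$, all $\omega\in\mathcal K_n$ and almost all $\xi$.

### A.3 Likelihood and pseudo-likelihood

**Proof of Proposition 11.** All limits are taken along $I$.

*Step 1: the laws $\pi_A$ concentrate.* Identify each $r$-set with $[r]$ by the increasing bijection. The *type* of $A$ is $\tau_A=(\ell|A,\partial_AT)$. There are finitely many types of positive probability, and they do not depend on the positive vector $p$. The probability $v_\tau(p)$ of such a type is a monomial in $p$ with a positive coefficient.

Let $Y$ consist of all labels and all lower cells of $T$. Given $Y$, the top cells are independent. The cell $T_A$ has a law $u_{\tau_A}$ that does not depend on $p$ and gives each filling probability at least $\eta/K$. Put
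$$D_\tau(c)=\binom kr\,\mathbb E\Big[g\big((T^{(k)})^{[r],c}\big)\,\Big|\,\tau_{[r]}=\tau\Big],\qquad\pi_\tau(c)=\frac{e^{D_\tau(c)}}{\sum_{c'}e^{D_\tau(c')}}.$$
Conditioning on the other $k-r$ labels shows that $D_\tau(c)$ is a homogeneous polynomial of degree $k-r$ in $p$.

Given $A$ and $\tau_A$, the terms of the average defining $D_A(c)$ are bounded and identically distributed. Two of them are independent if their $k$-sets intersect exactly in $A$. This holds for all but a fraction $O(1/n)$ of the pairs. Chebyshev's inequality gives
$$\max_c|\log\pi_A(c)-\log\pi_{\tau_A}(c)|\to0\quad\text{in probability}.\tag{4}$$
All these logarithms are bounded uniformly in $n$.

*Step 2: the posterior carries little information.* Let
$$\rho_\omega(d\xi)=L(\omega\mid\xi)\,d\xi\,/\,Q^{(n)}(\omega).$$
Its Kullback–Leibler divergence from Lebesgue measure is $\int\log L(\omega\mid\xi)\,d\rho_\omega-\log Q^{(n)}(\omega)$. This is non-negative, so (3) yields
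$$\mathrm{KL}(\rho_\omega\,\|\,\mathrm{Leb})\le2N\delta_n,\qquad\Big|\int\log L(\omega\mid\xi)\,d\rho_\omega-G(\omega)\Big|\le N\delta_n.\tag{5}$$

Draw the labels and $T$. Then draw $\xi$ from $\rho_T$, and draw $A$ independently. Almost surely, $\theta_A$ is a distribution on $\operatorname{Fill}(\partial_AT)$ with $\theta_A(T_A)>0$.

The top cells are independent given $Y$, so conditional mutual information satisfies
$$\sum_{|A'|=r}\mathrm I(T_{A'};\xi\mid Y)\le \mathrm I(T;\xi\mid Y)\le\mathbb E\,\mathrm{KL}(\rho_T\,\|\,\mathrm{Leb})\le2N\delta_n.$$
Let $T'_A$ be a fresh sample from $u_{\tau_A}$. By the inequalities of Pinsker and Jensen,
$$d_{\mathrm{TV}}\big((A,Y,\xi,T_A),\,(A,Y,\xi,T'_A)\big)\le\sqrt{\delta_n}.\tag{6}$$

*Step 3: the observed cell nearly maximises $\theta_A/\pi_A$.* Define
$$\mu_A=\max_c\log\frac{\theta_A(c)}{\pi_A(c)},\qquad\Delta_A=\mu_A-\log\frac{\theta_A(T_A)}{\pi_A(T_A)}.$$
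Both are non-negative, and $\mu_A$ is uniformly bounded.

Fix $T$ and $\xi$, and choose a maximiser $c_{A'}$ for each $r$-set $A'$. Form $\omega'$ from $T$ by replacing each top cell $T_{A'}$ with $c_{A'}$, independently with probability $t\in(0,1]$. By Lemma A.1, $\omega'\in\mathcal K_n$. Write $\mathbb E'$ for the expectation over these replacements. Then
$$\mathbb E'\log L(\omega'\mid\xi)=\log L(T\mid\xi)+t\sum_{A'}\log\frac{\theta_{A'}(c_{A'})}{\theta_{A'}(T_{A'})}.$$
A given $k$-set contains two or more replacements with probability $O(t^2)$. Using $N\binom{n-r}{k-r}=\binom nk\binom kr$, we get
$$\mathbb E'G(\omega')=G(T)+t\sum_{A'}\big(D_{A'}(c_{A'})-D_{A'}(T_{A'})\big)+O(t^2N).$$
The implied constant depends only on $k$ and $\|g\|$. Apply the second inequality of (3) to $\omega'$ and take $\mathbb E'$. This gives
$$t\sum_{A'}\Delta_{A'}\le G(T)-\log L(T\mid\xi)+N\delta_n+O(t^2N).$$
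Now take expectations and use (5), to get $t\,\mathbb E\Delta_A\le2\delta_n+O(t^2)$. The choice $t=\sqrt{\delta_n}$ shows that
$$\mathbb E\Delta_A\to0.\tag{7}$$

*Step 4: conclusion.* Define $\tilde\mu_A$ and $\tilde\Delta_A$ as above, with $\pi_{\tau_A}$ in place of $\pi_A$. By (4), they differ from $\mu_A$ and $\Delta_A$ by quantities that tend to $0$ in probability.

Let $c^*$ be the first cell, in some fixed order, that minimises $\theta_A(c)/\pi_{\tau_A}(c)$. Both $c^*$ and $\tilde\mu_A$ are functions of $(A,Y,\xi)$. The minimal ratio is at most $1$, so $T_A=c^*$ implies $\tilde\Delta_A\ge\tilde\mu_A$. For every $\varepsilon>0$, inequality (6) therefore gives
$$\Pr(\tilde\Delta_A>\varepsilon)\ge\Pr(\tilde\mu_A>\varepsilon,\ T_A=c^*)\ge\frac\eta K\Pr(\tilde\mu_A>\varepsilon)-\sqrt{\delta_n}.$$
The left-hand side tends to $0$ by (7). So $\mu_A\to0$ in probability, and $\mathbb E\mu_A\to0$ by boundedness. It follows that
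$$\mathbb E\log\theta_A(T_A)-\mathbb E\log\pi_A(T_A)=\mathbb E(\mu_A-\Delta_A)\to0.$$
Finally, by (5),
$$\mathbb E\log\theta_A(T_A)=N^{-1}\,\mathbb E\log L(T\mid\xi)=\mathbb E\,g[T]+o(1)=\mathbb E\,g(T^{(k)})+o(1).\qquad∎$$

### A.4 The factorisation

**Proof of Lemma 12.** The functions $S_j=\sum_ce^{D_{j,c}}$ are entire and positive on the real line. So the union of their zero sets is closed and discrete.

Suppose that it contains a point $z$, and let $m_j\ge0$ be the order of vanishing of $S_j$ at $z$. Start at a point $t_0$ of the given interval. Continue the identity analytically along a path that avoids all zeros, travels to a small circle around $z$, goes round it once and returns the same way. Polynomials are unchanged, while $\log S_j$ increases by $2\pi i\,m_j$. Hence $\sum_jm_jv_j(t_0)=0$. This is impossible, because every $v_j(t_0)$ is positive and some $m_j$ is positive.

So each $S_j$ is an entire function of finite order without zeros. By Hadamard's factorisation theorem, $S_j=e^P$ for a polynomial $P$, which we may take to be real.

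Group the terms of $S_j$ whose exponents differ by a constant. This gives $S_j=\sum_{i=1}^sa_ie^{P_i}$ with $a_i>0$, where we may assume that $P_i-P_1\to-\infty$ at $+\infty$ for all $i>1$. Then
$$P-P_1=\log\Big(a_1+\sum_{i>1}a_ie^{P_i-P_1}\Big)$$
is a polynomial that tends to $\log a_1$ at $+\infty$. It is therefore constantly $\log a_1$, which forces $s=1$. ∎

**Proof of Theorem 13.**

*Step 1: the effect of changing a top cell depends only on its boundary.* Fix $F\in\mathcal K_k$ and $\eta>0$. By Proposition 11 and (4), for every positive probability vector $p$,
$$\sum_\tau v_\tau\log\sum_ce^{D_\tau(c)}=\sum_\tau v_\tau\sum_cu_\tau(c)D_\tau(c)-\mathbb E\,g(T^{(k)}).$$
The right-hand side is a polynomial in $p$. Apply Lemma 12 along line segments in the open simplex. It shows that every difference $D_\tau(c)-D_\tau(c')$ is constant on the simplex.

Let $b=\partial_{[r]}F$ and $c,c'\in\operatorname{Fill}(b)$. We claim that $g(F^{[r],c})-g(F^{[r],c'})$ depends only on $b$, $c$ and $c'$. This is trivial if $k=r$, so assume $k>r$.

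Let $\tau$ be the type with labels $1,\dots,r$ and boundary $b$. For $l\in\{0,\dots,k\}^{k-r}$, let $e(l)$ be the expectation of
$$g\big((T^{(k)})^{[r],c}\big)-g\big((T^{(k)})^{[r],c'}\big)$$
given that the labels are $(1,\dots,r,l)$. We have shown that the homogeneous polynomial $\sum_le(l)\,p_{l_1}\cdots p_{l_{k-r}}$ is constant on the simplex. It therefore equals
$$e(0,\dots,0)\,(p_0+\dots+p_k)^{k-r}.$$
Comparing coefficients of $p_{r+1}\cdots p_k$ shows that $e(0,\dots,0)$ is the average of $e(l)$ over the permutations $l$ of $(r+1,\dots,k)$. As $\eta\to0$, each of these $e(l)$ tends to $g(F^{[r],c})-g(F^{[r],c'})$.

On the other hand, for the labels $(1,\dots,r,0,\dots,0)$, the only marked sets are the subsets of $[r]$, and the cell at $[r]$ is overwritten. So $e(0,\dots,0)$ does not depend on $\eta$, and it depends on $F$ only through $b$. This proves the claim.

By locality, every admissible boundary $b$ on $[r]$ occurs in some $F\in\mathcal K_k$. We may therefore define
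$$\kappa(c\mid b)\propto\exp\Big(\binom kr\,g(F^{[r],c})\Big),$$
and the result does not depend on the choice of $F$. It is positive, and it is invariant because $g$ is. By the claim,
$$G(\omega^{A,c})-G(\omega^{A,c'})=\log\kappa(c\mid\partial_A\omega)-\log\kappa(c'\mid\partial_A\omega).$$
Changing the top cells one at a time, we find a function $G'$ such that
$$G(\omega)=G'(\omega^-)+\sum_{|A|=r}\log\kappa(\omega_A\mid\partial_A\omega).$$

*Step 2: the top cells are drawn from $\kappa$.* Let $n\in I$. Sum $e^{G(\omega)}$ over all choices of top cells, keeping the lower cells fixed. The sum is $e^{G'(\omega^-)}$, and by the first inequality of (3) it is at most $e^{N\delta_n}$. The second inequality of (3) now gives
$$\log L(\omega\mid\xi)\le\sum_{|A|=r}\log\kappa(\omega_A\mid\partial_A\omega)+2N\delta_n.$$
Take expectations under the joint law of $(\xi,X)$ from Fact 7, with $\omega=X$. All $r$-sets contribute equally, so
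$$\mathbb E\,\mathrm{KL}\big(\theta_{[r]}\,\big\|\,\kappa(\cdot\mid\partial_{[r]}X)\big)\le2\delta_n.$$
The left-hand side does not depend on $n$, so it is $0$. Hence $\theta_A=\kappa(\cdot\mid\partial_AX)$ almost surely, for every $r$-set $A$ and every domain size. Integrating $L(\omega\mid\xi)$ over $\xi$ gives the factorisation. ∎

### A.5 The classification

**Proof of Theorem 14.** Proposition 5 shows that 1 implies 2. Clearly 2 implies 3, and 3 implies 4.

Assume 4. We may take $k\ge\max(d,1)$. By (1), there are $k$-potentials $h_n$ with
$$\log Q^{(n)}(\omega)=h_n[\omega]+o(n)\quad\text{uniformly in }\omega\in\mathcal K_n,\qquad n\in I.\tag{8}$$
We show by induction on $r\le d$ that a projective family satisfying (8), with local support of depth at most $r$, is a block model.

For $r=0$, only the nullary cell is random. Its law is independent of $n$ by projectivity.

Let $r\ge1$. Then $o(n)$ is $o(N)$, so Theorem 13 applies. The family $(Q^{(n)}_-)$ is projective with support $\mathcal K^-$, and
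$$\log Q_-^{(n)}(\omega^-)=h_n[\omega]-\sum_{|A|=r}\log\kappa(\omega_A\mid\partial_A\omega)+o(n)=h'_n[\omega]+o(n)$$
for suitable $k$-potentials $h'_n$. Average this identity over independent uniform choices of the top cells. The average of $h'_n(\omega|B)$ is an invariant function of $\omega^-|B$. So $(Q_-^{(n)})$ satisfies (8) over $\mathcal K^-$.

By Lemma A.1(b) and the induction hypothesis, $(Q_-^{(n)})$ is a block model. Take its distributions on the cells of size below $r$, and $\kappa$ on the cells of size $r$. By Theorem 13, this block model is $(Q^{(n)})$. ∎

**Proof of Corollary 15.** By Theorem 14, the family is a block model over the class of all structures. We simulate its cells with independent probabilistic facts.

For each $j\le d$, introduce $j$-ary facts $U_1,\dots,U_s$ of probability $1/2$. For a $j$-set $A$, find the least $i$ such that exactly one enumeration of $A$ satisfies $U_i$, and call that enumeration *chosen*. No enumeration is chosen with probability $\varepsilon=(1-j!\,2^{-j!})^s$. Take $s$ so large that $\varepsilon$ is smaller than every value of $\kappa$.

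Let $\bot$ be the cell in which all atoms are false. Then
$$\kappa'(c\mid b)=\frac{\kappa(c\mid b)-\varepsilon\,\mathbf 1\{c=\bot\}}{1-\varepsilon}$$
defines invariant distributions. Any finite distribution can be sampled with finitely many biased coins. Introduce one further $j$-ary fact for each coin needed for each $\kappa'(\cdot\mid b)$.

If $A$ has a chosen enumeration, read its boundary along that enumeration, and sample its cell from $\kappa'$ using the coins at that tuple. Otherwise use $\bot$. The cell then has law $\kappa(\cdot\mid b)$, and different sets use disjoint ground facts.

The construction commutes with bijections, and the truth of an atom $R(\vec x)$ depends only on the facts at tuples from $\vec x$. So each $R$ is defined by a quantifier-free formula, with equality, in the probabilistic facts. Writing these formulas in disjunctive normal form gives an acyclic determinate program. ∎

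**Proof of Theorem 17.** The identities expressing projectivity are real-analytic in the weight vector. As they hold on a set of positive measure, they hold everywhere.

Let $k\ge\max(d,1)$ bound the number of free variables in each formula, and fix $m\ge k$. Write $t_i(\omega)=|\varphi_i(\omega)|$, and let $U_n$ be a uniformly random structure on $[n]$. For $n>m$, take the logarithmic derivative of
$$M^{(m)}(\omega)=\sum_{\omega'|[m]=\omega}M^{(n)}(\omega')$$
with respect to $w_i$ at the zero weight vector. This gives
$$t_i(\omega)=\mathbb E\big[t_i(U_n)\,\big|\,U_n|[m]=\omega\big]+c_n,$$
where $c_n$ does not depend on $\omega$.

The counts are polynomially bounded in $n$, and the conditioning event has a fixed positive probability. By Fact 16, replacing $\varphi_i$ with $\varphi_i'$ on the right-hand side therefore changes it by $o(1)$ as $n\to\infty$.

Expand $|\varphi'_i(U_n)|$ as in (1). The conditional expectation of the term for $A$ depends only on $|A|$ and on the isomorphism type of $\omega|(A\cap[m])$. So on structures of size $m$, the function $t_i$ is a limit of functions of the form $h[\cdot]$. These form a finite-dimensional space, which is closed. Hence $t_i$ itself has this form.

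It follows that, for every weight vector, (8) holds without error at all sizes $m\ge k$. By the proof of Theorem 14, the family is a block model. ∎

### A.6 Auxiliary predicates and decidability

**Proof of Theorem 21.** The function $f-1$ is non-negative and computable in polynomial time, so it lies in $\#\mathrm P$. Let $\chi$ be the corresponding sentence from Fact 20. Treat its order symbol $<$ as another auxiliary symbol. Let $\psi$ be the disjunction of the following two sentences.

* The relation $<$ is a strict linear order, and $\chi$ holds.
* The relation $<$ is the graph of a permutation other than the identity, and all other auxiliary atoms are false.

The two cases exclude each other. So a structure $\omega$ of size $n$ has exactly
$$s(\omega)=n!\,(f(\omega)-1)+(n!-1)=n!\,f(\omega)-1$$
expansions satisfying $\psi$.

Add a new nullary symbol $P$. Let $a_1,\dots,a_t$ be the arities of all auxiliary symbols, including $P$. Then $\omega$ has $J_n=2^{\sum_in^{a_i}}$ expansions in total. Give weight $\log2$ to the sentence $\psi\wedge\neg P$ and to each of the $t$ formulas
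$$\psi\wedge P\wedge x_1=x_1\wedge\dots\wedge x_{a_i}=x_{a_i}.$$
An expansion then has unnormalised weight $1$ if it violates $\psi$, weight $2$ if it satisfies $\psi\wedge\neg P$, and weight $J_n$ if it satisfies $\psi\wedge P$. The expansions of $\omega$ therefore have total weight
$$\big(J_n-2s(\omega)\big)+2s(\omega)+J_n\,s(\omega)=J_n\,n!\,f(\omega).$$
For fixed $n$, this is proportional to $f(\omega)$. ∎

**Proof of Proposition 22.** By locality, every member of $\mathcal K_j$ extends to a member of $\mathcal K_k$. Since $M^{(k)}$ is positive and invariant, $B$ is a well-defined block model. If $M$ is projective, then it is a block model by Theorem 14, and this block model must be $B$.

Conversely, by (1) there is an invariant function $e$, independent of $n$, such that
$$\log M^{(n)}(\omega)-\log B^{(n)}(\omega)=\sum_{|A|\le k}e(\omega|A)-\log Z_n.$$
Suppose that this vanishes for $1\le n\le k+1$. By induction on $j\le k$, the value of $e$ on a structure of size $j$ depends only on $j$ and on the nullary cell $z$. Call it $e_j(z)$.

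The sum is then $\sum_{j\le k}\binom nje_j(z)$, a polynomial in $n$ of degree at most $k$. For any two values of $z$, these polynomials agree at $n=1,\dots,k+1$, so they are identical. Hence $M^{(n)}/B^{(n)}$ is constant on $\mathcal K_n$ for every $n$, and the constant must be $1$. So $M$ is projective. If the $e^{w_i}$ are algebraic, the criterion consists of finitely many equalities between algebraic numbers, which can be checked.

For undecidability, let $\psi$ be a first-order sentence and $U$ a new unary symbol. Give weight $\log2$ to $\psi\wedge\forall x\,U(x)$. The total variation distance between $M^{(n)}$ and the uniform distribution is at most $2^{-n}$. If $M$ is projective, restricting to $[m]$ and letting $n\to\infty$ shows that every $M^{(m)}$ is uniform. So $M$ is projective exactly when $\psi$ has no finite model. By Trakhtenbrot's theorem, this is undecidable. ∎
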